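\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,parskip}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\gF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\gO}{\mathcal{O}}
\newcommand{\gP}{\mathcal{P}}
\newcommand{\gU}{\mathcal{U}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator*{\argmax}{argmax}

\title{Minimax Regret for Online Market Making with Limit Order Book\\ at Every Confidence Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
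In online market making with limit order book feedback, a learner posts a bid and an ask, and sees the trader's valuation only when it falls between them. For i.i.d.\ valuations and adversarial market prices, \citet{VSM} prove that the regret can be kept at $\gO(\sqrt T\log(T/\delta))$ with probability $1-\delta$. We determine the minimax rate up to absolute constants: it is $\Theta(\min\{T,\sqrt{T\log(1/\delta)}\})$ at confidence $1-\delta$, and $\Theta(\sqrt T)$ in expectation. The upper bound holds for every valuation distribution. For the realized regret, it holds even if each market price is chosen after seeing the current valuation, a setting in which any algorithm restricted to a fixed grid has linear regret. As a warm-up, we show that on a finite grid the order book supports the usual full-feedback guarantee. We then treat the continuum of prices by chaining over a tree of empirical quantiles, which is refined during play. Finally, we prove that our algorithm attains the optimal trade-off between typical regret and tail risk. In particular, without knowing $\delta$ it guarantees $\gO(\sqrt T\log(e/\delta))$, and no algorithm with $\gO(\sqrt T)$ expected regret can do better.
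\end{abstract}

\section{Introduction}

A market maker quotes a price at which it buys an asset and a price at which it sells it. A narrow spread attracts more traders, while a wide one earns more per trade and gives some protection from traders who know where the price is going \citep{GM}. \citet{CCCFP} cast the choice of quotes as an online learning problem, in which the learner competes with the best fixed bid--ask pair. If the learner only sees the market price and the direction of the trade, the minimax regret is of order $T^{2/3}$ under suitable regularity or independence assumptions. Without them it is linear, even if the pairs of valuations and market prices are i.i.d.

\citet{MR} observe that a trader who does not transact leaves an order in the book, and thereby reveals their valuation. With this feedback and i.i.d.\ valuations, they obtain regret $\gO(\sqrt{T\log(T/\delta)})$ with probability $1-\delta$ for stochastic market prices, and expected regret $\widetilde\gO(T^{2/3})$ for adversarial ones. \citet{VSM} improve the adversarial guarantee to $\gO(\sqrt T\log(T/\delta))$ with probability $1-\delta$, which is the best bound we are aware of. They also show that learning is impossible if the valuations are adversarial too.

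Two gaps remain. First, all these bounds carry logarithmic factors in $T$. Such factors can be unavoidable under partial feedback on an ordered set of actions \citep{Zuo}. Second, they all require the market price to be independent of the current valuation given the past, which excludes informed traders. This raises two questions:

\begin{quote}
\centering
\emph{$(i)$ What is the minimax regret under limit order book feedback, up to constants, in $T$ and $\delta$?\\
$(ii)$ Does it change when the market price may depend on the current valuation?}
\end{quote}

We show that the rate is $\min\{T,\sqrt{T\log(1/\delta)}\}$, and that it does not change.

\subsection{Original Contributions}

\begin{itemize}
\item \textbf{The full-feedback guarantee on a finite grid.} On any grid of $K$ prices, we obtain regret $\gO(\sqrt{T\log(K/\delta)})$ under limit order book feedback, even if both valuations and market prices are adversarial (Theorem~\ref{th:grid}). The algorithm keeps one distribution over prices, posts two symmetric quantiles of it, and estimates utility increments between neighboring prices.

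\item \textbf{Optimal regret on the continuum, with informed traders.} Our main result (Theorem~\ref{th:main}) is an algorithm with one parameter $\gamma\in[T^{-1/2},1]$ whose regret is, for every $\delta\in(0,1)$,
\[
\gO\Bigl(\gamma T+\frac{\log(1/\delta)}{\gamma}\Bigr)\qquad\text{with probability at least }1-\delta .
\]
Tuning $\gamma$ to $\delta$ gives $\gO(\sqrt{T\log(e/\delta)})$. The choice $\gamma=T^{-1/2}$ gives $\gO(\sqrt T\log(e/\delta))$ for all $\delta$ at once, and $\gO(\sqrt T)$ in expectation. The valuation distribution is unknown and may have arbitrary atoms.

\item \textbf{Matching lower bounds.} The tuned rate cannot be improved, even with full feedback and a constant market price. Under limit order book feedback, the trade-off between the two terms above is also optimal (Theorem~\ref{th:lower} and Corollary~\ref{cor:lower}).
\end{itemize}

Table~\ref{tab} compares these results with earlier ones. We do not optimize absolute constants.

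\begin{table}[t]
\centering\small
\caption{Regret at confidence $1-\delta$ under limit order book feedback with i.i.d.\ valuations, for small $\delta\ge e^{-T}$.}
\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
\textbf{Market prices} & \textbf{Previous upper bound} & \textbf{This work}\\
\midrule
i.i.d., independent of the valuations & $\gO(\sqrt{T\log(T/\delta)})$ \citep{MR} & $\Theta(\sqrt{T\log(1/\delta)})$\\[3pt]
adversarial & $\gO(\sqrt T\log(T/\delta))$ \citep{VSM} & $\Theta(\sqrt{T\log(1/\delta)})$\\[3pt]
adversarial, seeing the valuation & none & $\Theta(\sqrt{T\log(1/\delta)})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Works}

The closest work is \citet{VSM}. They run one exponential-weights learner for the bid and one for the ask on fixed grids. When the two quotes cross they are swapped, as in \citet{CCCFP}. Their logarithmic factor has two sources: the size of the grids, and a harmonic sum in the variance of the estimates. Section~\ref{sec:grid} removes the second and Section~\ref{sec:main} removes the first. Later work on market making studies different models, with inventory constraints \citep{MRS} or persistent orders \citep{CCCFP26}.

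Several of our tools come from other problems with partial feedback. \citet{LMN} exploit the observability of cost differences in the censored newsvendor problem, and \citet{Zuo} estimates losses by telescoping increments along an order. Algorithmic chaining with one-sided feedback is due to \citet{CGGG}. The square-root regularizer was introduced by \citet{AB} to remove a logarithmic factor in bandit problems. Biasing estimates by their variance goes back to Exp3.P \citep{ACFS}, and our one-time bonus plays a role similar to the increasing learning rates of \citet{ALNS}. Our local learners are label-efficient forecasters in the sense of \citet{CLS}.

The model with informed traders is a partial-feedback analogue of learning with i.i.d.\ features and adversarial labels \citep{LM,RST}. Building the set of experts from observed samples is an idea of \citet{LM}. Finally, the trade-off between expected regret and tail risk is known for bandits \citep{GL,SZZ}, and our lower bound adapts their change-of-measure argument.

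\section{Preliminaries}

The horizon $T$ is known. In round $t$, the learner posts an ask and a bid $(A_t,B_t)\in\gU=\{(a,b)\in[0,1]^2:a\ge b\}$. The environment chooses a valuation $V_t\in[0,1]$ and a market price $M_t\in[0,1]$. The learner gains $u_t(A_t,B_t)$, where
\[
u_t(a,b)=(a-M_t)\ind{V_t>a}+(M_t-b)\ind{V_t\le b}.
\]
Under \emph{limit order book feedback}, the learner then observes $M_t$, $\ind{V_t\le B_t}$ and $\ind{V_t>A_t}$, and it observes $V_t$ if $B_t<V_t\le A_t$. Under \emph{full feedback}, it always observes $(V_t,M_t)$. Notice that posting $(1,0)$ always reveals $V_t$, because a trade then means that $V_t=0$.

Let $\gF_{t-1}$ contain everything that happened before round $t$, whether observed or not, and let $\E_t=\E[\,\cdot\mid\gF_{t-1}]$. The environment is adaptive, but the learner's random draws in round $t$ are independent of $(V_t,M_t)$ given $\gF_{t-1}$. We consider three models.
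\begin{description}
\item[(adv)+(stoc)] $V_t$ has a fixed unknown c.d.f.\ $F$ and is independent of $(\gF_{t-1},M_t)$. This is the main model of \citet{VSM}.
\item[(inf)+(stoc)] $V_t$ has a fixed unknown c.d.f.\ $F$ and is independent of $\gF_{t-1}$. The price $M_t$ may depend on $\gF_{t-1}$ and on $V_t$. This includes the previous model, and all i.i.d.\ sequences of correlated pairs $(V_t,M_t)$.
\item[(adv)+(adv)] There is no further restriction.
\end{description}
We assume nothing about $F$. For a set $D$, we write $F(D)=\Prob(V_t\in D)$. The symbols $\lesssim$ and $\gO$ hide absolute constants only.

\subsection{Performance Metric}

The \emph{realized regret} is
\[
R_T=\sup_{(a,b)\in\gU}\sum_{t=1}^T\bigl(u_t(a,b)-u_t(A_t,B_t)\bigr).
\]
In the model (adv)+(stoc), we also consider the metric of \citet{MR} and \citet{VSM},
\[
\bar R_T=\sup_{(a,b)\in\gU}\sum_{t=1}^T\bigl(U_t(a,b)-U_t(A_t,B_t)\bigr),\qquad
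U_t(a,b)=(a-M_t)(1-F(a))+(M_t-b)F(b).
\]
Both are at most $2T$.

\section{Warm up: The Finite Grid Case}\label{sec:grid}

In this section the model is (adv)+(adv) and we are given a grid $\gG=\{\pi_1<\dots<\pi_K\}$ with $K\ge2$. We bound $R_T(\gG)$, the realized regret against pairs of grid prices. The sampling rule and the estimator introduced here are reused in Section~\ref{sec:main}. We omit the index $t$ when the round is fixed.

\subsection{Algorithm}

\paragraph{Sampling.} Let $p$ be a distribution on $\{1,\dots,K\}$ with positive entries, and let $P_i=p_1+\dots+p_i$. The \emph{center} $c$ is the smallest index with $P_c\ge1/2$. Set
\[
Q_i=2P_i\quad(i<c),\qquad Q_c=1,\qquad Q_i=2(1-P_{i-1})\quad(i>c).
\]
Draw $\xi$ uniformly from $(0,1]$ and let $O_i=\ind{\xi\le Q_i}$. Since $Q_i$ does not increase as $i$ moves away from $c$, the indices with $O_i=1$ form an interval $\{i^-,\dots,i^+\}$ containing $c$. We write $\E_\xi$ for the expectation over $\xi$ alone, so that $\E_\xi O_i=Q_i$.

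\paragraph{One reward for both quotes.} With $\kappa=\pi_c$, define on $[0,1]$
\begin{equation}\label{eq:f}
h_t(x)=(M_t-x)\ind{V_t\le x}+(x-\kappa)_+,\qquad f_t(x)=h_t(x)-h_t(\kappa).
\end{equation}
For $i\ne c$, let $d_i=f_t(\pi_i)-f_t(\pi_{i'})$, where $i'$ is the neighbor of $i$ in the direction of $c$. Let $W(j)$ be the set of indices on the way from $c$ (excluded) to $j$ (included), with $W(c)=\emptyset$.

\paragraph{Estimates.} For a set of indices $S\not\ni c$ and $\theta>0$, define
\begin{equation}\label{eq:est}
y(S)=\sum_{i\in S}d_i,\qquad v(S)=\sum_{i\in S}\frac{|d_i|}{Q_i},\qquad
z(S,\theta)=\sum_{i\in S}\frac{O_i}{Q_i}\Bigl(d_i+\frac{\theta|d_i|}{Q_i}\Bigr).
\end{equation}
Then $f_t(\pi_j)=y(W(j))$, and $z(S,\theta)$ is an optimistic estimate of $y(S)$. Algorithm~\ref{alg:grid} runs Hedge on these estimates.

\begin{algorithm}[ht]
\caption{Market Making on a Grid}\label{alg:grid}
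\begin{algorithmic}[1]
\Require grid $\gG$, parameter $\gamma\in(0,1]$
\For{$t=1,\dots,T$}
\State Set $p_j\propto\exp\bigl(\frac\gamma6\sum_{s<t}\tilde f_s(j)\bigr)$ and compute $c$ and $Q$
\State Draw $\xi$ and post $(A_t,B_t)=(\pi_{i^+},\pi_{i^-})$
\State For all $j$, set $\tilde f_t(j)=z\bigl(\{i\in W(j):Q_i\ge\gamma\},\gamma\bigr)+2\,\ind{Q_j<\gamma}$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical Results}

The first lemma reduces market making to maximizing the one-dimensional reward $f_t$. It also shows that $d_i$ is known whenever $O_i=1$, so that the estimates can be computed. Let
\[
g_t(x)=(M_t-V_t)\ind{V_t\le x}.
\]

\begin{lemma}\label{lem:reduction}
Suppose that $B_t\le\kappa\le A_t$.
\begin{enumerate}
\item[(a)] For all $(a,b)\in\gU$, $\;u_t(a,b)-u_t(A_t,B_t)\le f_t(a)+f_t(b)-f_t(A_t)-f_t(B_t)$.
\item[(b)] The function $f_t-g_t$ is $1$-Lipschitz. Hence $|f_t(x')-f_t(x)|\le x'-x+\ind{x<V_t\le x'}$ for $x\le x'$. In particular, $|f_t|\le2$ and $\sum_{i\ne c}|d_i|\le2$.
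\item[(c)] The limit order book feedback determines $f_t$ on $[B_t,A_t]$.
\end{enumerate}
\end{lemma}

The second lemma describes the sampling rule. Its part (b) bounds the average variance by a constant, where the corresponding quantity in \citet{VSM} is logarithmic. For an interval of indices $I$, let $p_I=\sum_{i\in I}p_i$ and $Q_I=\max_{i\in I}Q_i$.

\begin{lemma}\label{lem:sampling}
The following hold.
\begin{enumerate}
\item[(a)] $\frac12\E_\xi[f_t(\pi_{i^-})+f_t(\pi_{i^+})]=\sum_jp_jf_t(\pi_j)$.
\item[(b)] $\sum_jp_j\,v(W(j))\le1$.
\item[(c)] Every interval $I\not\ni c$ has $p_I\le Q_I$. For any family of disjoint such intervals and any nonincreasing $\phi\ge0$, we have $\sum_Ip_I\,\phi(Q_I)\le\int_0^1\phi(s)\,ds$.
\end{enumerate}
\end{lemma}

The third lemma controls the range, bias, variance and lower tail of the estimates.

\begin{lemma}\label{lem:estimator}
If $0<\theta\le Q_i$ for all $i\in S$, then $z=z(S,\theta)$ satisfies
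\[
|z|\le2v(S),\qquad \E_\xi z=y(S)+\theta v(S),\qquad \E_\xi z^2\le8v(S),\qquad
\E_\xi\exp\bigl(\tfrac\theta4(y(S)-z)\bigr)\le1 .
\]
\end{lemma}

Together, these lemmas give the following guarantee. The proofs are in Appendix~\ref{app:grid}.

\begin{theorem}\label{th:grid}
In the model (adv)+(adv) with limit order book feedback, Algorithm~\ref{alg:grid} satisfies $R_T(\gG)\lesssim\gamma T+\log(K/\delta)/\gamma$ with probability at least $1-\delta$. For $\gamma=\min\{1,\sqrt{\log(K/\delta)/T}\}$, this gives $R_T(\gG)\lesssim\sqrt{T\log(K/\delta)}$.
\end{theorem}

\section{Optimal Bounds for the Continuum of Prices}\label{sec:main}

Theorem~\ref{th:grid} does not yet answer our questions. A fine grid brings back a factor $\sqrt{\log T}$. Moreover, no grid fixed in advance works against informed traders. To see this, pick $x<x'$ in $(1/3,2/3)$ with no grid point in $[x,x')$, and let $(V_t,M_t)$ be $(x,1)$ or $(x',0)$ with equal probability. The pair $(x,x)$ earns $1/2$ per round in expectation. A pair of grid prices buys from both types of trader, sells to both, or never trades, so it earns at most $1/6$.

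\subsection{Algorithm}

The algorithm takes a parameter $\gamma\in[T^{-1/2},1]$, which we round up to a power of two, $\gamma=2^{-L}$. If $L\le1$, the bound we aim for is trivial and any quotes will do. We therefore assume $L\ge2$, and set
\[
n=2^L\lceil\gamma^2T\rceil,\qquad \tau_k=\gamma\,2^{3k/4},\qquad \eta_k=\frac{\tau_k}{64},\qquad \beta_k=20k\,2^{-k}\qquad(1\le k\le L).
\]
Notice that $2^L=1/\gamma\le\gamma T\le n\le2\gamma T\le T/2$ and $\gamma\le\tau_1\le\dots\le\tau_L\le1$.

\paragraph{The tree.} In the first $2n$ rounds, the learner posts $(1,0)$ and records the valuations. Let $Z_1\le\dots\le Z_n$ be the first $n$ of them, sorted. For $1\le k<L$, let
\[
\gG_k=\{i2^{-k}:0\le i\le2^k\}\cup\{Z_{in2^{-k}}:1\le i\le2^k\}.
\]
To obtain $\gG_L$ from $\gG_{L-1}$, consider each pair of consecutive points of $\gG_{L-1}$, and add the largest of $V_{n+1},\dots,V_{2n}$ lying strictly between them, if there is one. These grids are nested, and $|\gG_k|\le2^{k+2}$.

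The \emph{cells} of level $k$ are the singleton $\{1\}$ and the intervals $[l,r)$ between consecutive points of $\gG_k$. They form a partition $\gP_k$ of $[0,1]$ with $|\gP_k|\le2^{k+2}$. Together with the root $\gP_0=\{[0,1]\}$, the cells form a tree, in which cells of different levels are regarded as distinct. We denote the parent of $I$ by $I^\uparrow$, its length by $|I|$, and we set $I^\circ=I\setminus\{\min I\}$. Sums over $I$ range over all cells except the root, and in such sums $k$ is the level of $I$.

The \emph{leaves} $C_1,\dots,C_K$ are the cells of level $L$, from left to right. We identify a cell with the interval of indices of the leaves it contains. The \emph{rank} $\rk(C)$ of a leaf is the smallest $k\ge1$ with $\sup C\in\gG_k$. At most $2^{k+2}$ leaves have rank $k$.

\paragraph{The distribution over leaves.} Each cell has a score $Y_{t,I}$, with $Y_{2n,I}=0$. In round $t>2n$, we compute the distribution on leaves
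\begin{equation}\label{eq:ftrl}
p_t=\argmax_p\ \sum_I\Bigl(p_IY_{t-1,I}+\frac2{\eta_k}\sqrt{p_I}\Bigr).
\end{equation}
The maximizer is unique and has positive entries, because the square root is strictly concave and has infinite slope at zero. Each leaf $C_i$ proposes a price $\pi_i\in C_i$, as described below. All the notation of Section~\ref{sec:grid} then applies to $p=p_t$ and $\pi_1<\dots<\pi_K$.

\paragraph{The scores.} Let $\rho(I)$ be the index in $I$ closest to the center $c$, so that $Q_I=Q_{\rho(I)}$. Let
\[
S_I=W(\rho(I))\setminus W(\rho(I^\uparrow)),\qquad y_{t,I}=y(S_I).
\]
Along the path from the root to a leaf $C_j$, the sets $S_I$ partition $W(j)$, so the numbers $y_{t,I}$ add up to $f_t(\pi_j)$. A cell of level $k$ is \emph{active} if $Q_I\ge\tau_k$. Its score is updated by $Y_{t,I}=Y_{t-1,I}+z_{t,I}+w_{t,I}$, where
\begin{align}
z_{t,I}&=\begin{cases}
z(S_I,\tau_k)&\text{if $I$ is active and $Q_I\ge4^{-k}$,}\\
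z(S_I,\gamma)&\text{if $I$ is active and $Q_I<4^{-k}$,}\\
0&\text{if $I$ is not active,}
\end{cases}\label{eq:z}\\
w_{t,I}&=\beta_k\,\ind{I\text{ is not active}}+\frac{8k}{\gamma}\,\ind{t\text{ is the first round with }Q_I<4^{-k}}.\label{eq:w}
\end{align}
The large bias $\tau_k$ makes the estimation errors summable over the levels, but it is too expensive when $Q_I$ is very small. In that case we use the small bias $\gamma$, and the cell receives a one-time bonus that pays for a union bound over its level. The bonus is cheap, because the cell has little probability when it is paid.

\paragraph{The local learners.} The first $2n$ rounds may leave leaves with probability mass of order $(\log n)/n$, and an informed adversary can place the best price inside such a leaf. We therefore keep learning inside the leaves.

The leaf $\{1\}$ always proposes $1$. A leaf $C=[l,r)$ of rank $k$ is \emph{fed} in round $t$ if it is active, $\xi\le\tau_k$, and $V_t\in C^\circ$. It proposes $l$ until it has been fed $J=4k^2$ times. Let $x_1,\dots,x_J$ be the valuations of those rounds, and let $x_0=l$. From then on, it draws its proposal from Hedge over $x_0,\dots,x_J$ with learning rate $1/k$. Hedge is updated only when the leaf is fed, with rewards $g_t(x_j)$.

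\begin{algorithm}[ht]
\caption{Market Making on a Quantile Tree}\label{alg:tree}
\begin{algorithmic}[1]
\Require horizon $T$, parameter $\gamma$
\State Post $(1,0)$ for $2n$ rounds and build the tree
\For{$t=2n+1,\dots,T$}
\State Compute $p_t$ by \eqref{eq:ftrl}, and then $c$ and $Q$
\State Draw the proposals $\pi_1,\dots,\pi_K$ and, independently, $\xi$; compute $i^-$ and $i^+$
\State Set $B_t=\min C_{i^-}$ if $\xi\le\tau_{\rk(C_{i^-})}$, and $B_t=\pi_{i^-}$ otherwise\label{line:bid}
\State Set $A_t=\sup C_{i^+}$ if $\xi\le\tau_{\rk(C_{i^+})}$, and $A_t=\pi_{i^+}$ otherwise\label{line:ask}
\State Post $(A_t,B_t)$, update the scores using \eqref{eq:z}--\eqref{eq:w}, and update the leaf that is fed, if any
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:tree} only needs limit order book feedback. We always have $B_t\le\pi_{i^-}\le\kappa\le\pi_{i^+}\le A_t$, so the scores can be computed by Lemma~\ref{lem:reduction}(c). If $C_i=[l,r)$ is active and $\xi\le\tau_{\rk(C_i)}$, then $Q_i\ge\tau_L\ge\xi$, so $i^-\le i\le i^+$. Lines~\ref{line:bid}--\ref{line:ask} then ensure $B_t\le l$ and $A_t\ge r$, so any valuation in $C_i^\circ$ is observed.

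\subsection{Theoretical Results}

We work in the model (inf)+(stoc). Fix $\lambda\ge0$, which appears only in the analysis, and let
\[
\Lambda=\gamma T+\lambda/\gamma,\qquad Y^*=\max_j\sum_{I\ni j}Y_{T,I}.
\]
In the four lemmas below, sums over $t$ range over $2n<t\le T$. The first shows that the mass inside a cell decays geometrically with its level.

\begin{lemma}\label{lem:mass}
With probability $1-\gO(e^{-\lambda})$, the following hold.
\begin{enumerate}
\item[(a)] Every cell $I$ of level $k<L$ has $F(I^\circ)\le4\cdot2^{-k}+(8k+4\lambda)/n$.
\item[(b)] Every leaf $C$ of rank $k$ has $F(C^\circ)\le8\gamma+(8k+4\lambda)/n$.
\end{enumerate}
\end{lemma}

In the next three lemmas, probabilities are conditional on any outcome of the first $2n$ rounds that satisfies (a) and (b). First, the learner collects almost the best total score. Level $k$ contributes about $2^{k/2}/\tau_k$ through the regularizer and about $\tau_k2^{-k}T$ through the variance, up to powers of $k$. Both decay geometrically.

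\begin{lemma}\label{lem:learner}
With probability $1-\gO(e^{-\lambda})$, $\;Y^*\le\frac12\sum_t\bigl(f_t(A_t)+f_t(B_t)\bigr)+\gO(\Lambda)$.
\end{lemma}

Second, an active leaf competes with all the prices it contains. The rank is what balances the two sources of difficulty. Leaves of low rank are fed rarely, since their right endpoint may be a heavy atom, but there are few of them and so none hides much mass. Leaves of high rank are numerous, but they can be fed often.

\begin{lemma}\label{lem:local}
With probability $1-\gO(e^{-\lambda})$, for every leaf $C_i$ and every $x\in C_i$,
\[
\sum_{t:\,C_i\text{ is active}}\bigl(f_t(x)-f_t(\pi_{t,i})\bigr)\lesssim\Lambda .
\]
\end{lemma}

Third, the scores are optimistic for all prices at once.

\begin{lemma}\label{lem:comparator}
With probability $1-\gO(e^{-\lambda})$, $\;\sup_{x\in[0,1]}\sum_tf_t(x)\le Y^*+\gO(\Lambda)$.
\end{lemma}

Combining these lemmas with Lemma~\ref{lem:reduction}(a) gives our main result. The proofs are in Appendix~\ref{app:main}.

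\begin{theorem}\label{th:main}
There is an absolute constant $c_0$ with the following property. Let $\gamma\in[T^{-1/2},1]$ and $\delta\in(0,1)$. In the model (inf)+(stoc) with limit order book feedback, for every $F$, Algorithm~\ref{alg:tree} satisfies
\[
R_T\le c_0\Bigl(\gamma T+\frac{\log(1/\delta)}{\gamma}\Bigr)
\]
with probability at least $1-\delta$. In the model (adv)+(stoc), the same bound holds for $\bar R_T$. In particular:
\begin{enumerate}
\item[(a)] for $\gamma=\min\{1,\sqrt{\log(e/\delta)/T}\}$, the regret is $\gO(\min\{T,\sqrt{T\log(e/\delta)}\})$ with probability at least $1-\delta$;
\item[(b)] for $\gamma=T^{-1/2}$, the regret is $\gO(\sqrt T\log(e/\delta))$ with probability at least $1-\delta$ for every $\delta$, and its expectation is $\gO(\sqrt T)$.
\end{enumerate}
\end{theorem}

\section{A Matching Lower Bound}\label{sec:lower}

Call an instance \emph{simple} if $M_t=1$ for all $t$ and the valuations are i.i.d.\ on $\{1/3,2/3\}$. Simple instances belong to every setting in Table~\ref{tab}. On them, a small typical regret forces a heavy tail.

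\begin{theorem}\label{th:lower}
Let $0<r\le x\le T/12$. Suppose that an algorithm satisfies $\Prob(\bar R_T>r)\le1/4$ on every simple instance. Then, on some simple instance,
\[
\Prob(\bar R_T\ge x)\ge\begin{cases}
\frac13\exp(-96\,rx/T)&\text{under limit order book feedback,}\\[2pt]
\frac13\exp(-192\,x^2/T)&\text{under full feedback.}
\end{cases}
\]
\end{theorem}

Take $r$ of order $\gamma T$. Under limit order book feedback, the regret is then at least $T\log(1/(3\delta))/(96r)$ with probability at least $\delta$, whenever this quantity lies in $[r,T/12]$. Thus the second term in Theorem~\ref{th:main} is necessary given the first. Since $\bar R_T\ge0$ on simple instances, Markov's inequality lets us take $r=\gO(\sqrt T)$ for any algorithm with $\gO(\sqrt T)$ expected regret. The tail in Theorem~\ref{th:main}(b) is therefore optimal among such algorithms. The tuned rate is optimal even under full feedback.

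\begin{corollary}\label{cor:lower}
There are absolute constants $c_1,\delta_0,T_0>0$ such that the following hold for all $T\ge T_0$, all $\delta\le\delta_0$, and every algorithm with full feedback. On some simple instance,
\[
\Prob\Bigl(\bar R_T\ge c_1\min\bigl\{T,\sqrt{T\log(1/\delta)}\bigr\}\Bigr)\ge\delta ,
\]
and the same statement holds for $R_T$. On some simple instance, $\E R_T\ge\E\bar R_T\ge c_1\sqrt T$.
\end{corollary}

The proofs, in Appendix~\ref{app:lower}, use two bids with almost equal utility. The higher one always trades, so it reveals nothing about which of the two is better.

\appendix
\section*{Appendix}
The appendix has three parts:
\begin{itemize}
\item Appendix~\ref{app:grid} recalls two standard tools and proves the results of Section~\ref{sec:grid}.
\item Appendix~\ref{app:main} proves the results of Section~\ref{sec:main}.
\item Appendix~\ref{app:lower} proves the lower bounds of Section~\ref{sec:lower}.
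\end{itemize}

\section{Warm up}\label{app:grid}

The first tool is the usual exponential supermartingale bound.

\begin{lemma}\label{lem:conc}
Let $X_1,\dots,X_T$ be bounded and adapted to some filtration, and let $\E'_t$ be the expectation given the past in that filtration. For $\theta>0$ and $\lambda\ge0$, each of the following conclusions holds with probability at least $1-e^{-\lambda}$.
\begin{enumerate}
\item[(a)] If $\E'_te^{\theta X_t}\le1$ for all $t$, then $\sum_tX_t\le\lambda/\theta$.
\item[(b)] If $\theta X_t\le1$ for all $t$, then $\sum_tX_t\le\sum_t\E'_tX_t+\theta\sum_t\E'_tX_t^2+\lambda/\theta$.
\item[(c)] If $X_t\in[0,2]$ for all $t$, then $\sum_tX_t\le2\sum_t\E'_tX_t+2\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Markov's inequality for $\exp(\theta\sum_tX_t)$, which has mean at most $1$. For (b), the inequality $e^s\le1+s+s^2$ for $s\le1$ gives $\E'_te^{\theta X_t}\le\exp(\theta\E'_tX_t+\theta^2\E'_tX_t^2)$. We then apply (a) to $X_t-\E'_tX_t-\theta\E'_tX_t^2$. Part (c) is (b) with $\theta=1/2$.
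\end{proof}

The second tool is the second-order bound for Hedge. If $K$ experts receive rewards $G_t(j)\le1/\eta$, and $p_{t,j}\propto\exp(\eta\sum_{s<t}G_s(j))$, then
\begin{equation}\label{eq:hedge}
\max_j\sum_tG_t(j)\le\frac{\log K}{\eta}+\sum_t\sum_jp_{t,j}\bigl(G_t(j)+\eta G_t(j)^2\bigr).
\end{equation}
It follows by applying $e^s\le1+s+s^2$ to the ratio of consecutive sums of weights, and telescoping.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Since $\ind{V_t>a}=1-\ind{V_t\le a}$, we have
\begin{equation}\label{eq:u}
u_t(a,b)=(M_t-a)\ind{V_t\le a}+(M_t-b)\ind{V_t\le b}+a-M_t .
\end{equation}
Moreover $a\le\kappa+(a-\kappa)_++(b-\kappa)_+$, with equality if $b\le\kappa\le a$. Thus $u_t(a,b)\le h_t(a)+h_t(b)+\kappa-M_t$, with equality at $(A_t,B_t)$. Subtracting gives (a).

For (b), the function $h_t(x)-g_t(x)=(x-\kappa)_+-(x-V_t)_+$ is continuous with slopes in $\{-1,0,1\}$. The other claims follow from $|M_t-V_t|\le1$ and $f_t(\kappa)=0$.

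For (c), let $x\in[B_t,A_t]$. The indicator $\ind{V_t\le x}$ equals $1$ if $V_t\le B_t$ and $0$ if $V_t>A_t$. In the remaining case $V_t$ is observed. So $h_t$ is known on $[B_t,A_t]$, an interval that contains $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
We have $i^-=i$ exactly when $\xi/2\in(P_{i-1},P_i]$, and $i^+=i$ exactly when $1-\xi/2\in[P_{i-1},P_i)$. The variables $\xi/2$ and $1-\xi/2$ are uniform on the two halves of $(0,1)$. Hence $\Prob(i^-=i)+\Prob(i^+=i)=2p_i$, which gives (a).

For $i\ne c$, the indices $j$ with $i\in W(j)$ are $j\le i$ if $i<c$, and $j\ge i$ if $i>c$. In both cases their total probability is $Q_i/2$. Hence $\sum_jp_jv(W(j))=\frac12\sum_{i\ne c}|d_i|\le1$, which is (b).

For (c), let $I=\{i,\dots,j\}$ lie to the left of $c$. Then $Q_I=2P_j\ge p_I$ and $2p_I\phi(Q_I)\le\int_{2P_{i-1}}^{2P_j}\phi$. For disjoint intervals, these ranges of integration lie in $[0,1]$ and do not overlap. So the intervals to the left of $c$ contribute at most $\frac12\int_0^1\phi$. The same holds on the right by symmetry.
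\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimator}]
Write $z=X+\theta s$, where $X=\sum_{i\in S}d_iO_i/Q_i$ and $s=\sum_{i\in S}|d_i|O_i/Q_i^2$. Then $\E_\xi X=y(S)$ and $\E_\xi s=v(S)$, which gives the mean.

Let $\bar X=\sum_{i\in S}|d_i|O_i/Q_i$, so that $|X|\le\bar X\le v(S)\le2/\theta$. Since $\theta\le Q_i$, we have $|z|\le2\bar X\le2v(S)$. By the Cauchy--Schwarz inequality, $\bar X^2\le s\sum_i|d_i|\le2s$. Hence $\E_\xi z^2\le8v(S)$.

Finally, let $\zeta=\theta X/4\le1/2$. Since $X^2\le2s$, we have $\theta z/4\ge\zeta+\zeta^2$. The inequality $e^{-\zeta-\zeta^2}\le1-\zeta$ holds for $\zeta\le1/2$. Therefore $\E_\xi e^{-\theta z/4}\le1-\theta y(S)/4\le e^{-\theta y(S)/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:grid}]
Let $S_j=\{i\in W(j):Q_i\ge\gamma\}$. If $Q_j\ge\gamma$ then $S_j=W(j)$, so in all cases
\begin{equation}\label{eq:trunc}
|f_t(\pi_j)-y(S_j)|\le2\,\ind{Q_j<\gamma}.
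\end{equation}
Thus $f_t(\pi_j)-\tilde f_t(j)\le y(S_j)-z(S_j,\gamma)$. By Lemma~\ref{lem:estimator}, Lemma~\ref{lem:conc}(a) and a union bound, with probability at least $1-\delta/2$,
\[
\max_j\sum_tf_t(\pi_j)\le\max_j\sum_t\tilde f_t(j)+\frac{4\log(2K/\delta)}{\gamma}.
\]
Since $|\tilde f_t(j)|\le4/\gamma+2\le6/\gamma$, we may apply \eqref{eq:hedge} with $\eta=\gamma/6$. This gives
\[
\max_j\sum_t\tilde f_t(j)-\frac12\sum_t\bigl(f_t(A_t)+f_t(B_t)\bigr)\le\frac{6\log K}{\gamma}+\sum_tX_t,
\]
where $X_t=\sum_jp_j(\tilde f_t(j)+\eta\tilde f_t(j)^2)-\frac12(f_t(A_t)+f_t(B_t))$.

Lemmas~\ref{lem:sampling}(b) and~\ref{lem:estimator} give $\sum_jp_j|\tilde f_t(j)|\le4$ and $\E_\xi\sum_jp_j\tilde f_t(j)^2\le24$. In particular $|X_t|\le10$. Lemma~\ref{lem:sampling}(c) gives $\sum_jp_j\ind{Q_j<\gamma}\le\gamma$. Together with \eqref{eq:trunc} and Lemma~\ref{lem:sampling}(a), this yields $\E_\xi X_t\le\gamma+4\gamma+24\eta=9\gamma$.

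By Lemma~\ref{lem:conc}(b) with $\theta=\gamma/10$, we have $\sum_tX_t\le19\gamma T+10\log(2/\delta)/\gamma$ with probability at least $1-\delta/2$. Lemma~\ref{lem:reduction}(a) completes the proof.
\end{proof}

\section{Optimal Bounds for the Continuum of Prices}\label{app:main}

Enlarging the probability space if needed, we write $V_t=F^{-1}(\omega_t)$, where $F^{-1}$ is the quantile function and $\omega_t$ is uniform on $(0,1)$, with the same independence properties as $V_t$. Then $V_t\le x$ if and only if $\omega_t\le F(x)$. The \emph{preimage} of an interval $D$ under $F^{-1}$ is an interval of length $F(D)$. Our union bounds use
\begin{equation}\label{eq:union}
\sum_{k\ge1}2^{k+2}e^{-\lambda-2k}\lesssim e^{-\lambda}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
(a) The claim is trivial for the root. For $1\le k<L$, let $s=n2^{-k}$ and $\varepsilon=2(s+2k+\lambda)/n$. The claim is that $F(I^\circ)\le2\varepsilon$, so we may assume $\varepsilon<1/2$.

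Consider the at most $2^k$ intervals $((j-1)\varepsilon,j\varepsilon)$ contained in $(0,1)$. The number $H$ of $\omega_1,\dots,\omega_n$ in a given one satisfies
\[
\Prob(H\le s)\le e^s\,\E e^{-H}\le e^{s-n\varepsilon/2}=e^{-\lambda-2k}.
\]
By \eqref{eq:union}, we may assume that $H>s$ for all these intervals and all $k$. If $F(I^\circ)>2\varepsilon$, then the preimage of $I^\circ$ contains one of them. So $I^\circ$ contains more than $s$ consecutive order statistics $Z_i$. One of these belongs to $\gG_k$, which is impossible.

(b) For rank $L$, apply (a) to the parent of the leaf. The leaf $\{1\}$ has $C^\circ=\emptyset$. Now let $C=[l,r)$ have rank $k<L$. By the definition of $\gG_L$, the set $C^\circ$ contains none of $V_{n+1},\dots,V_{2n}$.

Suppose that $F(C^\circ)>\varepsilon'=(2k+\lambda)/n$. Then the open interval of length $\varepsilon'$ ending at $F([0,r))$ lies in the preimage of $C^\circ$, so it contains none of $\omega_{n+1},\dots,\omega_{2n}$. The grid $\gG_k$ depends only on the first $n$ valuations. Given these, for each $r\in\gG_k$ this event has probability at most $e^{-n\varepsilon'}=e^{-\lambda-2k}$. We conclude by \eqref{eq:union}.
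\end{proof}

In the next three proofs, the tree is fixed and satisfies Lemma~\ref{lem:mass}. For a cell $I$, let
\[
\osc_t(I)=|I|+\ind{V_t\in I^\circ}\in[0,2].
\]
By Lemma~\ref{lem:reduction}(b), this bounds the total variation of $f_t$ on $I$. A cell of level $k-1$ has length at most $2^{-(k-1)}$, and $n\ge2^k$. So Lemma~\ref{lem:mass}(a) gives
\begin{equation}\label{eq:mu}
\E_t\osc_t(I)\le\mu_k:=10k\,2^{-k}+\frac{4\lambda}{n}\qquad\text{for all }I\in\gP_{k-1},\ 1\le k\le L.
\end{equation}
We have $\sum_kk\tau_k\lesssim L2^{-L/4}\lesssim1$ and $n\ge\gamma T$. Therefore
\begin{equation}\label{eq:sum}
T\sum_{k=1}^Lk\,\tau_k\mu_k\lesssim\gamma T\sum_{k\ge1}k^22^{-k/4}+\frac{T\lambda}{n}\lesssim\Lambda .
\end{equation}

Write $v_I=v(S_I)$. Each $i\in S_I$ has $Q_i\ge Q_I$, and both $i$ and its neighbor towards $c$ belong to $I^\uparrow$. Also, the sets $S_I$ with $I\ni j$ partition $W(j)$. With Lemma~\ref{lem:sampling}(b), this gives
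\begin{equation}\label{eq:cell}
|y_I|\le\osc_t(I^\uparrow),\qquad v_I\le\frac{\osc_t(I^\uparrow)}{Q_I},\qquad
\sum_Ip_Iy_I=\sum_jp_jf_t(\pi_j),\qquad\sum_Ip_Iv_I\le1 .
\end{equation}
A cell containing $c$ has $S_I=\emptyset$ and $Q_I=1$, so $y_I=v_I=z_I=w_I=0$. Such cells can be dropped from the sums below, and Lemma~\ref{lem:sampling}(c) applies to the remaining cells of each level. Finally, $p_t$, $c$, $Q$ and the set of active cells are $\gF_{t-1}$-measurable.

\begin{proof}[Proof of Lemma~\ref{lem:learner}]
\emph{Step 1: the updates are small.} An active cell has $|z_I|\le2v_I\le4/\tau_k$. We also have $\tau_k\beta_k\le10$. When the one-time bonus is paid, $p_I\le Q_I<4^{-k}$, so $\tau_k\sqrt{p_I}\cdot8k/\gamma\le8k2^{-k/4}\le17$. Hence
\begin{equation}\label{eq:small}
\eta_k\sqrt{p_I}\,(|z_I|+w_I)\le\frac{4+10+17}{64}\le\frac12 .
\end{equation}

\emph{Step 2: the potential.} Let $\Psi_t(q)=\sum_I(q_IY_{t,I}+2\sqrt{q_I}/\eta_k)$, and let $\Phi_t$ be its maximum over distributions $q$ on the leaves. Fix $t$ and $q$. Write $p=p_t$, $G_I=z_I+w_I$ and $e_I=\sqrt{q_I}-\sqrt{p_I}$. We have the identity
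\[
2\sqrt{q_I}=2\sqrt{p_I}+\frac{q_I-p_I}{\sqrt{p_I}}-\frac{e_I^2}{\sqrt{p_I}} .
\]
Since $p$ maximizes $\Psi_{t-1}$ in the relative interior of the simplex, the terms linear in $q-p$ cancel. Thus $\Psi_{t-1}(q)=\Phi_{t-1}-\sum_Ie_I^2/(\eta_k\sqrt{p_I})$. Using $q_I=p_I+2\sqrt{p_I}\,e_I+e_I^2$ and \eqref{eq:small},
\[
\Psi_t(q)-\Phi_{t-1}\le\sum_I\Bigl(p_IG_I+2\sqrt{p_I}\,G_Ie_I-\frac{e_I^2}{2\eta_k\sqrt{p_I}}\Bigr)
\le\sum_I\bigl(p_IG_I+2\eta_kp_I^{3/2}G_I^2\bigr),
\]
where the last step maximizes over each $e_I$. By \eqref{eq:small} again, $2\eta_kp_I^{3/2}G_I^2\le4\eta_kp_I^{3/2}z_I^2+2p_Iw_I$. We maximize over $q$, sum over $t$, and use $Y^*\le\Phi_T$. This gives
\begin{equation}\label{eq:pot}
Y^*-\frac12\sum_t\bigl(f_t(A_t)+f_t(B_t)\bigr)\le\Phi_{2n}+3\sum_t\sum_Ip_{t,I}w_{t,I}+\sum_tX_t,
\end{equation}
where
\[
X_t=\sum_I\bigl(p_Iz_I+4\eta_kp_I^{3/2}z_I^2\bigr)-\frac12\bigl(f_t(A_t)+f_t(B_t)\bigr).
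\]

\emph{Step 3: the regularizer and the bonuses.} By the Cauchy--Schwarz inequality,
\[
\Phi_{2n}\le\sum_k\frac{2\sqrt{2^{k+2}}}{\eta_k}\lesssim\frac1\gamma\sum_k2^{-k/4}\lesssim\Lambda .
\]
By Lemma~\ref{lem:sampling}(c) with $\phi(s)=\ind{s<\tau_k}$, the inactive cells of level $k$ have total probability at most $\tau_k$. Each cell receives the one-time bonus at most once, at a time when $p_I<4^{-k}$. Hence
\[
\sum_t\sum_Ip_{t,I}w_{t,I}\le T\sum_k\tau_k\beta_k+\sum_k2^{k+2}\,4^{-k}\,\frac{8k}\gamma\lesssim\Lambda .
\]

\emph{Step 4: the mean of $X_t$.} We first bound the cost of widening the quotes in Lines~\ref{line:bid}--\ref{line:ask}. If a leaf $[l,r)$ has rank $k$, then $[l,r]$ lies in a single cell of level $k-1$. This is clear for $k=1$, and for $k\ge2$ it holds because $r\notin\gG_{k-1}$. Given $\gF_{t-1}$ and $\xi$, the leaves $C_{i^\pm}$ are determined and $V_t$ still has law $F$. By \eqref{eq:mu}, widening a quote changes its reward by at most $\sum_k\ind{\xi\le\tau_k}\mu_k$ in conditional expectation. With Lemma~\ref{lem:sampling}(a) and \eqref{eq:cell}, we obtain
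\[
\frac12\E_t\bigl[f_t(A_t)+f_t(B_t)\bigr]\ge\E_t\sum_Ip_Iy_I-\sum_k\tau_k\mu_k .
\]
Let $\theta_I\in\{\gamma,\tau_k\}$ be the bias used for an active cell in \eqref{eq:z}. By Lemma~\ref{lem:estimator},
\[
\E_tX_t\le\sum_k\tau_k\mu_k+\E_t\Bigl[\sum_{I\text{ inactive}}p_I|y_I|+\sum_{I\text{ active}}\theta_Ip_Iv_I+32\sum_I\eta_kp_I^{3/2}v_I\Bigr].
\]
By \eqref{eq:mu} and \eqref{eq:cell}, we have $\E_t|y_I|\le\mu_k$ and $\E_tv_I\le\mu_k/Q_I$. We bound the terms in the bracket as follows.
\begin{itemize}
\item The inactive cells of level $k$ contribute at most $\tau_k\mu_k$ to the first sum.
\item The active cells with $Q_I<4^{-k}$ have $\theta_I=\gamma$. Over all levels, they contribute at most $\gamma\sum_Ip_Iv_I\le\gamma$ to the second sum.
\item The other active cells of level $k$ contribute at most $\tau_k\mu_k(1+k\log4)$ to the second sum. This is Lemma~\ref{lem:sampling}(c) with $\phi(s)=1/\max\{s,4^{-k}\}$.
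\item Level $k$ contributes at most $32\eta_k\mu_k\sum_Ip_I/\sqrt{Q_I}\le\tau_k\mu_k$ to the third sum. This uses $p_I\le Q_I$ and Lemma~\ref{lem:sampling}(c) with $\phi(s)=s^{-1/2}$.
\end{itemize}
By \eqref{eq:sum}, it follows that $\sum_t\E_tX_t\lesssim\Lambda$.

\emph{Step 5: concentration.} We have $\sum_Ip_I|z_I|\le2\sum_Ip_Iv_I\le2$. By \eqref{eq:small}, $4\eta_kp_I^{3/2}z_I^2\le2p_I|z_I|$. Hence $|X_t|\le8$. Lemma~\ref{lem:conc}(b) with $\theta=\gamma/8$ gives $\sum_tX_t\le\sum_t\E_tX_t+8\Lambda$ with probability at least $1-e^{-\lambda}$. Substituting into \eqref{eq:pot} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The claim is trivial for the leaf $\{1\}$. Fix a leaf $C=[l,r)$ of rank $k$, and denote its proposal by $\pi_t$. Call a round \emph{relevant} if $C$ is active and $V_t\in C^\circ$, and let $H$ be the number of relevant rounds.

The function $f_t-g_t$ is $1$-Lipschitz and $|C|\le2\gamma$. The function $g_t$ is constant on $C$ unless $V_t\in C^\circ$. Hence the sum in the statement is at most $2\gamma T+\Delta(x)$, where
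\[
\Delta(x)=\sum_{t\text{ relevant}}\bigl(g_t(x)-g_t(\pi_t)\bigr).
\]
Any two values of $g_t$ differ by at most $1$. By \eqref{eq:union}, it suffices to show that $\sup_{x\in C}\Delta(x)\lesssim\Lambda$ with probability $1-\gO(e^{-\lambda-2k})$. We may assume $F(C^\circ)>0$.

\emph{Case $k\le\lambda$.} By Lemmas~\ref{lem:conc}(c) and~\ref{lem:mass}(b), with probability at least $1-e^{-\lambda-2k}$,
\[
\sup_{x\in C}\Delta(x)\le H\le2T\Bigl(8\gamma+\frac{12\lambda}n\Bigr)+6\lambda\lesssim\Lambda .
\]

\emph{Case $k>\lambda$.} Lemma~\ref{lem:mass}(b) and $1/n\le\gamma$ give $F(C^\circ)\le20k\gamma$. Split the preimage of $C^\circ$ into $k$ intervals of equal length, called \emph{blocks}. Each has length at most $20\gamma$. Let \emph{phase one} consist of the rounds up to and including the $J$-th time $C$ is fed, or of all rounds if that time never comes. The remaining rounds form \emph{phase two}. We establish four events, each failing with probability at most $e^{-3k}\le e^{-\lambda-2k}$.

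\emph{(E1) Each block contains $\omega_t$ in at most $48\gamma T$ rounds. In particular, $H\le48k\gamma T$.}

By Lemma~\ref{lem:conc}(c), the count for one block exceeds $40\gamma T+8k$ with probability at most $e^{-4k}$. There are $k$ blocks, and $k\le L\le\gamma T$.

\emph{(E2) The number $H_1$ of relevant rounds in phase one is at most $20k^2/\tau_k$.}

Let $\chi_t=\ind{\xi_t\le\tau_k}$. Given $(\gF_{t-1},V_t,M_t)$, we know whether round $t$ is relevant and which phase it is in, and $\chi_t$ has mean $\tau_k$. The sum of $\chi_t$ over the relevant rounds of phase one is at most $J$. Apply Lemma~\ref{lem:conc}(b) to $-\chi_t$ on these rounds, with $\theta=1/2$ and confidence parameter $3k$. It gives $-J\le-\tau_kH_1/2+6k$, so $\tau_kH_1\le2J+12k\le20k^2$.

\emph{(E3) If $C$ is fed $J$ times, then each block contains $\omega_t$ for one of these first $J$ rounds.}

Given $\gF_{t-1}$ and the event that $C$ is fed in round $t$, the variable $\omega_t$ is uniform on the preimage of $C^\circ$. So the probability that $C$ is fed $J$ times and a given block is missed each time is at most $(1-1/k)^J\le e^{-4k}$. A union bound over the $k$ blocks gives the claim.

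\emph{(E4) For all $0\le j\le J$, the sum of $g_t(x_j)-g_t(\pi_t)$ over the relevant rounds of phase two is $\gO(H/k+k^2/\tau_k)$.}

In this paragraph, sums range over those rounds. Let $\bar g_t$ be the mean of $g_t(\pi_t)$ under the Hedge weights of round $t$. Since $|g_t|\le1$, inequality \eqref{eq:hedge} with $\eta=1/k$ gives
\[
\sum_t\chi_t\bigl(g_t(x_j)-\bar g_t-1/k\bigr)\le k\log(J+1).
\]
Let $X_t=g_t(x_j)-g_t(\pi_t)-\frac{\chi_t}{\tau_k}\bigl(g_t(x_j)-\bar g_t-1/k\bigr)$ on these rounds, and $X_t=0$ on the others. We have $|X_t|\le3/\tau_k$. On these rounds, given $(\gF_{t-1},V_t,M_t)$, the variable $X_t$ has mean $1/k$ and second moment at most $2+8/\tau_k\le10/\tau_k$. Apply Lemma~\ref{lem:conc}(b) with $\theta=\tau_k/(3k)$ and confidence parameter $3k+\log(J+1)$, and take a union bound over $j$. We get
\[
\sum_t\bigl(g_t(x_j)-g_t(\pi_t)\bigr)\le\sum_tX_t+\frac{k\log(J+1)}{\tau_k}\le\frac{13H}{3k}+\frac{9k^2+4k\log(J+1)}{\tau_k},
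\]
which is (E4).

Assume now (E1)--(E4), and let $x\in C$. If phase two is empty, then $\Delta(x)\le H_1$. Otherwise, let $x_j$ be the largest expert with $x_j\le x$, which exists because $x_0=l$. The interval $(x_j,x]\subseteq C^\circ$ contains none of $x_1,\dots,x_J$. By (E3), its preimage contains no whole block, so it meets at most two blocks. By (E1), we have $g_t(x)\ne g_t(x_j)$ in at most $96\gamma T$ rounds. In both cases,
\[
\Delta(x)\lesssim H_1+\gamma T+\frac Hk+\frac{k^2}{\tau_k}\lesssim\gamma T+\frac{k^22^{-3k/4}}{\gamma}\lesssim\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comparator}]
Consider a cell $I$ of level $k\ge1$, and the path $I_0,I_1,\dots,I_k=I$ from the root to it. Each of the following holds with probability at least $1-e^{-\lambda-2k}$:
\begin{align}
\sum_t\ \sum_{1\le m\le k:\ I_m\text{ active}}(y_{t,I_m}-z_{t,I_m})&\le\frac{4(\lambda+2k)}{\gamma},\label{eq:path}\\
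\sum_{t:\ I\text{ active},\ Q_{t,I}\ge4^{-k}}(y_{t,I}-z_{t,I})&\le\frac{4(\lambda+2k)}{\tau_k}.\label{eq:node}
\end{align}
Inequality \eqref{eq:node} follows directly from Lemmas~\ref{lem:estimator} and~\ref{lem:conc}(a). For \eqref{eq:path}, let $S$ be the disjoint union of the sets $S_{I_m}$ over the active $I_m$. All $i\in S$ have $Q_i\ge\gamma$. The estimate $z(S,\theta)$ is additive in $S$ and nondecreasing in $\theta$. So the inner sum is at most $y(S)-z(S,\gamma)$, and the same two lemmas apply. By \eqref{eq:union}, we may assume that both inequalities hold for all cells.

Fix a leaf $C_j$ with path $I_0,\dots,I_L$, and a price $x\in C_j$. Along the path, $Q_{I_k}$ does not increase and $\tau_k$ increases. So in round $t$ the active cells on the path are $I_1,\dots,I_{m_t}$ for some $0\le m_t\le L$. By telescoping,
\[
\sum_{k=1}^{m_t}y_{t,I_k}=f_t(\pi_{\rho(I_{m_t})}).
\]
The prices $x$ and $\pi_{\rho(I_{m_t})}$ both lie in $I_{m_t}$, so their rewards differ by at most $\osc_t(I_{m_t})$. If $m_t=L$, the second price is $\pi_{t,j}$.

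Let $k^*$ be the largest $k$ such that $I_k$ ever receives its one-time bonus, with $k^*=0$ if there is none. All bonuses are nonnegative, so
\[
\sum_{k=1}^LY_{T,I_k}\ge\sum_t\sum_{k=1}^{m_t}z_{t,I_k}+\frac{8k^*}\gamma+\sum_{t:\,m_t<L}\beta_{m_t+1}.
\]
Therefore $\sum_tf_t(x)-Y^*\le\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{gather*}
\Sigma_1=\sum_t\sum_{k=1}^{m_t}(y_{t,I_k}-z_{t,I_k})-\frac{8k^*}{\gamma},\qquad
\Sigma_2=\sum_{t:\,m_t<L}\bigl(\osc_t(I_{m_t})-\beta_{m_t+1}\bigr),\\
\Sigma_3=\sum_{t:\,m_t=L}\bigl(f_t(x)-f_t(\pi_{t,j})\bigr).
\end{gather*}

For $\Sigma_1$, we bound the levels up to $k^*$ together, using \eqref{eq:path} for $I_{k^*}$ if $k^*\ge1$. Each cell $I_k$ with $k>k^*$ has $Q_{t,I_k}\ge4^{-k}$ in every round, so \eqref{eq:node} covers all its active rounds. Hence
\[
\Sigma_1\le\frac{4(\lambda+2k^*)}\gamma-\frac{8k^*}\gamma+\sum_{k\ge1}\frac{4(\lambda+2k)}{\gamma\,2^{3k/4}}\lesssim\Lambda .
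\]

For $\Sigma_2$, notice that $m_t$ is $\gF_{t-1}$-measurable and that $2\mu_k=\beta_k+8\lambda/n$. By \eqref{eq:mu} and Lemma~\ref{lem:conc}(c), with probability at least $1-e^{-\lambda-2L}$,
\[
\Sigma_2\le\frac{8T\lambda}n+2(\lambda+2L)\lesssim\Lambda .
\]
The sum $\Sigma_2$ depends on $x$ only through its leaf, so by \eqref{eq:union} we may assume this bound for all $x$.

Finally, $\Sigma_3\lesssim\Lambda$ for all $x$ by Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Rounding $\gamma$ changes the bound by at most a factor of $2$, and we may assume $L\ge2$.

\emph{The realized regret.} The first $2n$ rounds contribute at most $4n\le8\gamma T$. By Lemma~\ref{lem:reduction}(a),
\[
R_T\le8\gamma T+2\sup_{x\in[0,1]}\sum_{t>2n}f_t(x)-\sum_{t>2n}\bigl(f_t(A_t)+f_t(B_t)\bigr).
\]
By Lemmas~\ref{lem:mass}, \ref{lem:learner} and~\ref{lem:comparator}, we have $R_T\lesssim\Lambda$ with probability $1-\gO(e^{-\lambda})$.

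\emph{From $R_T$ to $\bar R_T$.} In the model (adv)+(stoc), $\omega_t$ is independent of $(\gF_{t-1},M_t,A_t,B_t)$. Let $(\alpha_t)$ be either the sequence $(M_t)$ or the constant sequence $1$. For an interval $D\subseteq(0,1]$, let
\[
\Gamma(D)=\sum_{t=1}^T\alpha_t\bigl(\ind{\omega_t\in D}-|D|\bigr).
\]
Apply Lemma~\ref{lem:conc}(b) with $\theta=\tau_k$ to both signs, and use \eqref{eq:union}. With probability $1-\gO(e^{-\lambda})$, every dyadic interval $D=((i-1)2^{-k},i2^{-k}]$ with $1\le k\le L$ satisfies
\[
|\Gamma(D)|\le\varepsilon_k:=\tau_k2^{-k}T+\frac{\lambda+2k}{\tau_k}.
\]
Notice that $\sum_k\varepsilon_k\lesssim\Lambda$. Any interval $(0,s]$ is a disjoint union of at most one dyadic interval of each level $k\le L$, and of a remainder $D'$ contained in a dyadic interval $D$ of length $\gamma$. Since $\alpha_t\in[0,1]$,
\[
|\Gamma(D')|\le\sum_t\alpha_t\ind{\omega_t\in D}+\gamma T\le\varepsilon_L+2\gamma T.
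\]
Thus $\sup_s|\Gamma((0,s])|\lesssim\Lambda$ for both choices of $(\alpha_t)$. By \eqref{eq:u},
\[
u_t(a,b)-U_t(a,b)=(M_t-a)\bigl(\ind{\omega_t\le F(a)}-F(a)\bigr)+(M_t-b)\bigl(\ind{\omega_t\le F(b)}-F(b)\bigr).
\]
Hence $\sup_{(a,b)}|\sum_t(u_t(a,b)-U_t(a,b))|\lesssim\Lambda$.

The terms $u_t(A_t,B_t)-U_t(A_t,B_t)$ are martingale differences bounded by $2$. By Lemma~\ref{lem:conc}(b) with $\theta=\gamma/2$, their sum is at most $2\Lambda$ with probability at least $1-e^{-\lambda}$. We conclude that $\bar R_T\le R_T+\gO(\Lambda)$ with probability $1-\gO(e^{-\lambda})$.

\emph{Conclusion.} The total failure probability is at most $c'e^{-\lambda}$ for an absolute constant $c'\ge1$. Take $\lambda=\log(c'/\delta)$ and use $1/\gamma\le\gamma T$ to obtain the stated bound. Items (a) and (b) follow by substituting $\gamma$ and using the trivial bound $2T$. In (b) the algorithm does not depend on $\delta$, so integrating the tail gives the bound in expectation.
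\end{proof}

\section{Proofs for the Lower Bound}\label{app:lower}

Consider the simple instance with $\Prob(V_t=1/3)=\vartheta$. Since $M_t=1$, the ask never earns a positive utility. Hence
\begin{equation}\label{eq:simple}
U_t(a,b)\le\frac{2\vartheta}3\quad\text{if }b<\frac23,\qquad\qquad U_t(a,b)\le\frac13\quad\text{if }b\ge\frac23,
\end{equation}
with equality at $(1,1/3)$ and $(1,2/3)$, respectively.

For two probability measures and an event $\mathcal E$, the data-processing inequality gives $\KL(\Prob\,\|\,\Prob')\ge\Prob(\mathcal E)\log(1/\Prob'(\mathcal E))-\log2$. Since $2^{-4/3}\ge1/3$,
\begin{equation}\label{eq:change}
\Prob(\mathcal E)\ge\frac34\quad\Longrightarrow\quad\Prob'(\mathcal E)\ge\frac13\exp\Bigl(-\frac43\KL(\Prob\,\|\,\Prob')\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\varepsilon=3x/T\le1/4$, and let $\Prob_\pm$ correspond to $\vartheta=1/2\pm\varepsilon$. The divergence between the two laws of one valuation is
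\[
2\varepsilon\log\frac{1+2\varepsilon}{1-2\varepsilon}\le16\varepsilon^2 .
\]
Let $N$ be the number of rounds with $B_t<2/3$. By \eqref{eq:simple}, we have $\bar R_T\ge\frac23\varepsilon N$ under $\Prob_-$, and $\bar R_T\ge\frac23\varepsilon(T-N)$ under $\Prob_+$.

Let $m=3r/(2\varepsilon)=rT/(2x)\le T/2$ and $\mathcal E=\{N\le m\}$. By hypothesis, $\Prob_-(\mathcal E)\ge3/4$. Under $\Prob_+$, the event $\mathcal E$ implies $\bar R_T\ge\varepsilon T/3=x$. It remains to bound $\Prob_+(\mathcal E)$ from below.

Under full feedback, $\mathcal E$ is determined by the learner's random draws and the $T$ valuations. The divergence between their two laws is at most $16\varepsilon^2T=144x^2/T$, and \eqref{eq:change} gives the claim.

Under limit order book feedback, a round with $B_t\ge2/3$ always produces the same observation. So we can generate the quotes by reading a new valuation from an i.i.d.\ list only in the rounds with $B_t<2/3$. Then $\mathcal E$ is determined by the learner's random draws and the first $\lfloor m\rfloor$ entries of the list. The divergence is at most $16\varepsilon^2m=72rx/T$, and \eqref{eq:change} gives the claim.
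\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
For $\delta\le1/4$, set $r=x=\min\{T/12,\sqrt{T\log(1/(3\delta))/192}\}$. Either $\Prob(\bar R_T>r)>1/4\ge\delta$ on some simple instance, or Theorem~\ref{th:lower} gives a simple instance with $\Prob(\bar R_T\ge r)\ge\delta$. This proves the tail bound for $\bar R_T$.

On simple instances, $\bar R_T\ge0$ and the optimal pair is deterministic, so $\E R_T\ge\E\bar R_T$. Taking $\delta=1/4$ above gives the bound in expectation.

For the tail of $R_T$, let $\Prob_0$ correspond to $\vartheta=1/2$, and set $\varepsilon=\min\{1/4,\sqrt{\log(1/(3\delta))/(6T)}\}$. For suitable $T_0$ and $\delta_0$, we have $\varepsilon^2T\ge576$. Define an auxiliary law $\tilde\Prob$ under which $V_t$ is drawn after the quotes, with $\vartheta=1/2-\varepsilon$ if $B_t<2/3$ and with $\vartheta=1/2+\varepsilon$ otherwise. By the chain rule, $\KL(\tilde\Prob\,\|\,\Prob_0)\le4\varepsilon^2T$. Let
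\[
X_t=\frac12\bigl(u_t(1,1/3)+u_t(1,2/3)\bigr)-u_t(A_t,B_t)\in[-2,2],
\]
so that $R_T\ge\sum_tX_t$. By \eqref{eq:simple}, each $X_t$ has conditional mean at least $\varepsilon/3$ under $\tilde\Prob$. Chebyshev's inequality for the martingale part of $\sum_tX_t$ gives
\[
\tilde\Prob\Bigl(R_T\ge\frac{\varepsilon T}6\Bigr)\ge1-\frac{144}{\varepsilon^2T}\ge\frac34 .
\]
By \eqref{eq:change}, we conclude that $\Prob_0(R_T\ge\varepsilon T/6)\ge\frac13e^{-6\varepsilon^2T}\ge\delta$.
\end{proof}

\end{document}
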